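\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}
\newcommand{\ket}[1]{\left| #1 \right>}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\Dl}{\Delta_{\mathrm{loc}}}

\begin{document}

\title[]{Stroboscopic magneto-optical trapping of magnetic atoms:
Three-dimensional cooling on a closed transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narrow-line magneto-optical traps (MOTs) polarize the spin of Lanthanide atoms spontaneously. The polarization is incomplete, because the beams that damp the motion across the magnetic field also flip the spin. Here we derive a lower bound on this depolarization for static traps with arbitrary beam directions and polarizations, and we propose a time-dependent trap that beats it. The six MOT beams are pulsed one at a time, while a bias field carries the spin adiabatically from one beam axis to the next. The cooling transition is then closed at the trap center for all three directions. For a dilute Dysprosium gas in a 1\,G field, the calculated population outside the absolute ground state drops from $9\times10^{-2}$ to $1.5\times10^{-4}$ at 16\,$\mu$K, and from $1.2\times10^{-2}$ to $1.2\times10^{-6}$ at 4\,$\mu$K, for an unchanged gradient and scattering rate. The cloud volume shrinks by factors of about 5 and 20. The sequence can also levitate the atoms, which removes the floor that gravity sets on the two-body loss coefficient. All results are analytical predictions.
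\end{abstract}

\maketitle

\section{Introduction}

Most experiments with magnetic Lanthanides start from a magneto-optical trap on a narrow line \cite{frisch2012,maier2014}. In such a trap gravity pulls the cloud into a region of finite magnetic field \cite{loftus2004}, where the light pumps the atoms towards a stretched state \cite{berglund2008}. Dreon \emph{et al.} \cite{dreon2017} measured this spontaneous polarization for Dy, and showed that the polarized regime combines a simple two-level description with the smallest two-body losses.

The method has since been extended to five-beam traps of Er and Dy \cite{ilzhofer2018}, to Eu \cite{miyazawa2021}, and to an Er line narrow enough to reach 400\,nK \cite{phelps2020}. A stretched-state fraction above 98\%, limited by the detection, was recently reported for Ti \cite{duim2026}. A partly polarized radiation-pressure trap had been realized earlier with alkali atoms \cite{walker1992}. In the narrow-line traps just cited, much of the light has the wrong polarization, and only the Zeeman shift keeps it from flipping the spin. A single beam along the field avoids this defect, but the transverse temperature was then found to be about ten times the axial one \cite{berglund2008,duim2026}.

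In this article, we first show that the conflict between polarization and transverse damping is general: for static fields it follows from the transversality of light. We then remove it by aligning the field with each beam in turn. Compared with the trap of \cite{dreon2017}, and within the same rate-equation and Doppler theories, the spin impurity of a dilute gas decreases by a factor of 600 to $10^4$. The trap is also stiffer, and its loss coefficient can be decoupled from the weight of the atoms.

Several ingredients are borrowed. The moving bias field comes from the time-orbiting potential trap \cite{petrich1995}, in which light pulses have been synchronized with the field to obtain a pure circular polarization \cite{fallon2020}. Doppler cooling along a fixed bias field is known to preserve the spin \cite{schmidt2003}. Alternating beams were proposed in \cite{dalibard1983}, and fields and polarizations are switched together in the ac MOT \cite{harvey2008}. To our knowledge, these ideas have not been combined into a polarized three-dimensional MOT.

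\section{Principle of the stroboscopic trap\label{sec_principle}}

We consider an atom of mass $m$ with a transition $J\rightarrow J+1$ of linewidth $\Gamma$ and wavenumber $k$. The Land\'e factors are $g_J>0$ and $g_{J'}=g_J+\delta g$. We assume $\delta g\geq0$ and $J\geq3/2$. The absolute ground state $\ket{m_J=-J}$ has a magnetic moment $\mu=Jg_J\mu_B$, and $\delta\mu=[(J+1)g_{J'}-Jg_J]\mu_B$ is the differential moment of the cycling $\sigma_-$ transition. For a laser detuning $\Delta$ and a field $B$, the detuning from this transition is
\[
\Dl=\Delta+\delta\mu B/\hbar\equiv-\xi\,\Gamma/2,\quad \xi>0.
\]
Numerical values refer to the 626-nm line of $^{164}$Dy, with $J=8$, $g_J=1.24$, $g_{J'}=1.29$ and $\Gamma=2\pi\times136\,$kHz \cite{dreon2017}.

We keep the quadrupole field and the six circularly polarized beams of a usual MOT. The beams propagate along $\pm\ve_i$ ($i=1,2,3$), which are principal axes of the quadrupole, with gradients $(G_1,G_2,G_3)=(G,-G/2,-G/2)$. As in \cite{dreon2017}, we take $\ve_1=\ve_x$ and $\ve_{2,3}=(\ve_z\pm\ve_y)/\sqrt2$, with gravity along $-z$. We add a uniform field of fixed modulus $B$ and variable direction $\vb(t)$, so that
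\begin{equation}\label{eq_field}
\mathbf B(\mathbf r,t)=B\,\vb(t)+\sum_iG_ir_i\,\ve_i .
\end{equation}

During a cycle of duration $t_{\mathrm c}$, the vector $\vb$ stops successively at $\ve_1$, $\ve_2$, $\ve_3$, $-\ve_1$, $-\ve_2$ and $-\ve_3$. It moves between stops by smooth quarter turns, performed in the dark. At each stop a single beam is on:
\begin{equation}\label{eq_rule}
\mbox{the beam along }\pm\ve_i\mbox{ is pulsed when }\vb=\mp\,\mathrm{sgn}(G_i)\,\ve_i .
\end{equation}
This direction is that of the quadrupole field on the side from which the beam arrives. With the usual MOT helicities, each beam is therefore purely $\sigma_-$ at $\mathbf r=0$ whenever it is on.

Let $R_{i\pm}$ be the cycle-averaged scattering rates from the six beams for an atom at rest at the origin, and $R$ their sum. Since $\vb(t+t_{\mathrm c}/2)=-\vb(t)$, the magnetic force at the origin averages to zero. We choose the pulse energies such that
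\begin{equation}\label{eq_balance}
R_{i+}+R_{i-}=R/3,\quad \hbar k\,(R_{i+}-R_{i-})=mg\,\ve_i\cdot\ve_z ,
\end{equation}
which is possible for $\hbar kR\geq3mg/\sqrt2$. The origin is then the equilibrium position.

All comparisons with the static six-beam trap are made at equal $B$, $\xi$, $G$ and $R$, except in section \ref{sec_loss}. In that trap the net radiative force is $\hbar kR/2$ \cite{dreon2017}, and it balances the sum $F=mg+\mu G/2$ of the weight and the magnetic force. For the gradient $G=1.71\,$G/cm of \cite{dreon2017}, this gives $\hbar kR=2.59\,mg$, or $R=6.5\times10^3\,$s$^{-1}$. We take $B=1\,$G, which is the field 1.2\,cm below the quadrupole zero.

A suitable timing consists of 15\,$\mu$s turns and 45\,$\mu$s pulses, so that $t_{\mathrm c}=360\,\mu$s. Each turn lasts 26 Larmor periods. With a $\sin^2$ intensity envelope, the pulses have an r.m.s. spectral width of $0.08\,\Gamma$, and the excited fraction at the center stays below 4\%. We thus treat the light as weak and monochromatic. We show in \ref{app_time} that the spin follows the field and that the forces can be averaged over a cycle.

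\section{Spin composition\label{sec_spin}}

We label the ground sublevels by $n=J+m_J$, along the local field. Their populations $\Pi_n$ define the impurity
\[
\epsilon=(1-\Pi_0)/\Pi_0 .
\]
The transition $m_J\rightarrow m_J+q$ carries the Lorentzian factor
\begin{equation}\label{eq_L}
L_{n,q}=\frac{1}{1+\left\{\xi+\zeta\left[n\,\delta g+(q+1)g_{J'}\right]\right\}^2},\quad \zeta=\frac{2\mu_BB}{\hbar\Gamma}.
\end{equation}
Following \cite{dreon2017}, we use optical pumping rate equations, with the detunings of an atom at rest at the trap position and no interference between beams. Zeeman coherences are negligible, since the Larmor frequency far exceeds the scattering rates and light shifts.

We start with static traps. Consider any set of beams of a common frequency, and let $s_q$ be the total saturation parameter in polarization $q$. Beam $j$ makes an angle $\vartheta_j$ with the field. It damps the velocity along its own axis, in proportion to its $\sigma_-$ component $s^{(j)}_{-1}$. The fraction of the damping that acts across the field is thus
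\[
a=\frac{1}{s_{-1}}\sum_js_{-1}^{(j)}\sin^2\vartheta_j .
\]
It equals $2/3$ for isotropic damping, $5/8$ in \cite{dreon2017}, and $1/2$ for five equal beams in the geometry of \cite{ilzhofer2018}. We prove in \ref{app_bound} that, for all beam directions, intensities and polarizations,
\begin{equation}\label{eq_bound}
\epsilon\;\geq\;a\,\frac{2J+3}{(2J+1)^2}\,\frac{L_{0,1}}{L_{1,-1}}
\;\geq\;a\,\frac{2J+3}{(2J+1)^2}\left(\frac{\delta g}{2g_{J'}}\right)^2 .
\end{equation}
For five or six equal circular beams one has $s_0=s_{-1}$, and a stronger bound holds:
\begin{equation}\label{eq_bound_six}
\epsilon\geq\frac{\mathcal L}{1+4\mathcal L/(2J+1)^2},\quad
\mathcal L\equiv\frac{L_{0,0}}{L_{1,-1}}\geq\left(\frac{\delta g}{g_{J'}}\right)^2 .
\end{equation}
Within this model a larger field does not complete the polarization, because it also detunes the transition that returns the atoms from $n=1$ to $n=0$. For Dy the impurity cannot fall below $1.5\times10^{-3}$ with equal circular beams, nor below $1.2\times10^{-5}$ in any geometry with $a\geq1/2$.

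We now turn to the stroboscopic trap. Away from the origin, the quadrupole tilts the field by a small angle $\theta$ from the axis of the active beam. The light then contains fractions $f_0=\frac12\sin^2\theta$ of $\pi$ and $f_1=\sin^4(\theta/2)$ of $\sigma_+$ polarization. To first order in these fractions we obtain (see \ref{app_pure})
\begin{equation}\label{eq_first_order}
\epsilon=f_0\,\mathcal L+\frac{f_1L_{0,1}}{4J+1}\left[\frac{4(J+1)}{(2J+1)L_{1,-1}}+\frac{1}{L_{2,-1}}\right].
\end{equation}
For ideal beams the last term is of order $\theta^4$ and can be dropped. During a pulse along $\pm\ve_i$, equation (\ref{eq_field}) gives $\theta^2=\sum_{j\neq i}G_j^2r_j^2/B^2$ to lowest order. Averaging over the three axes and over the cloud yields $\langle\theta^2\rangle=\frac23\sum_jG_j^2\sigma_j^2/B^2$. We insert the r.m.s. sizes $\sigma_j$ at temperature $T$, derived below in equation (\ref{eq_sizes}), and use $\sum_j|G_j|=2G$. This leads to our main result,
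\begin{equation}\label{eq_main}
\epsilon=2\,\frac{\delta\mu\,G}{\hbar kR}\left(\frac{k_BT}{\delta\mu\,B}\right)^2\mathcal L .
\end{equation}
The factor $\mathcal L$ is essentially the bound (\ref{eq_bound_six}) for the usual trap. It is now multiplied by a small number, and $\epsilon$ tends to zero at large field.

Table \ref{tab} evaluates these expressions for two detunings. The first is close to the operating point of \cite{dreon2017}, and the second is close to the Doppler limit. The gain over the usual trap is about 600 and $10^4$, respectively. The gain over every static geometry with $a\geq1/2$ is at least 6 and 80.

\begin{table}
\caption{\label{tab}Calculated properties of a dilute $^{164}$Dy gas for $B=1\,$G, $G=1.71\,$G/cm and $R=6.5\times10^3\,$s$^{-1}$. The imperfect beams have a $1^\circ$ alignment error and a fraction $10^{-3}$ of their intensity in the wrong helicity.}
\begin{center}
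\begin{tabular}{lll}
\br
 & $\xi=10$ & $\xi=2$\\
\mr
Temperature & 16\,$\mu$K & 4.1\,$\mu$K\\
$\epsilon$, static, five or six equal beams & $\geq9\times10^{-2}$ & $\geq1.2\times10^{-2}$\\
$\epsilon$, static, any geometry with $a\geq1/2$ & $\geq1.0\times10^{-3}$ & $\geq1.1\times10^{-4}$\\
$\epsilon$, stroboscopic & $1.5\times10^{-4}$ & $1.2\times10^{-6}$\\
$\epsilon$, stroboscopic, imperfect beams & $1.7\times10^{-4}$ & $3.5\times10^{-6}$\\
Volume, static, six beams & 4.4\,mm$^3$ & 0.27\,mm$^3$\\
Volume, stroboscopic & 0.8\,mm$^3$ & 0.012\,mm$^3$\\
\br
\end{tabular}
\end{center}
\end{table}

Equation (\ref{eq_first_order}) also gives the tolerance to imperfections. An angle $\theta_0$ between a beam and its bias field adds $\theta_0^2/2$ to $f_0$, and light of the wrong helicity adds to $f_1$. As shown in table \ref{tab}, an alignment at the $1^\circ$ level is sufficient to stay well below the static bound.

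\section{Equilibrium temperature\label{sec_T}}

The gain in purity does not raise the temperature. According to equations (\ref{eq_field}) and (\ref{eq_rule}), the field modulus is $B\mp|G_i|r_i$ during the pulse along $\pm\ve_i$, to first order in $\mathbf r$. An atom of velocity $\mathbf v$ thus sees the detuning $\Dl\mp(kv_i+\delta\mu|G_i|r_i/\hbar)$. Expanding the Lorentzian, we get
\begin{equation}\label{eq_rates}
R_{i\pm}(\mathbf r,\mathbf v)=R_{i\pm}\left[1\mp\frac{\hbar kv_i+\delta\mu|G_i|r_i}{E}\right],\quad
E=\hbar\Gamma\,\frac{1+\xi^2}{4\xi}.
\end{equation}
With the choice (\ref{eq_balance}), the sum of the mean radiative force and the weight is $-m\alpha v_i-\kappa_ir_i$ along $\ve_i$, where
\begin{equation}\label{eq_alpha_kappa}
m\alpha=\frac{\hbar^2k^2R}{3E},\quad \kappa_i=\frac{\hbar kR\,\delta\mu|G_i|}{3E}.
\end{equation}
The motion is damped and confined in all three directions. As only one traveling wave is present at a time, there are no standing waves or polarization gradients to account for.

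Each scattering event adds $\hbar^2k^2$ to the momentum variance along the beam through absorption \cite{wineland1979}. The emission of a $\sigma_-$ photon adds $\frac25\hbar^2k^2$ along the field, and $\frac3{10}\hbar^2k^2$ along each perpendicular axis. Any given axis is parallel to the beam and the field for one third of the events. The diffusion coefficient $D$ is thus isotropic, with
\[
2D=\hbar^2k^2R\left[\frac13\left(1+\frac25\right)+\frac23\times\frac3{10}\right]=\frac23\,\hbar^2k^2R ,
\]
and the temperature is
\begin{equation}\label{eq_T}
k_BT=\frac{D}{m\alpha}=E=\frac{\hbar\Gamma}{2}\,\frac{1+\xi^2}{2\xi}.
\end{equation}
At low saturation, the three temperatures calculated in \cite{dreon2017} are $33/30$, $27/30$ and $31/30$ times this value. We ignore this small anisotropy when comparing the two traps.

The expansion (\ref{eq_rates}) is controlled by the variances of its Doppler and Zeeman terms, $\hbar^2k^2/(mk_BT)$ and $3\,\delta\mu|G_i|/(\hbar kR)$. They are below 0.08 and 0.12 for the parameters of table \ref{tab}. The rate equations also ignore the change in the motion of an atom while its spin is flipped, for both types of trap. We therefore expect corrections of a few tens of percent to the tabulated values.

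\section{Cloud sizes and atom density\label{sec_sizes}}

For an optically thin gas, the relation $\kappa_i\sigma_i^2=k_BT$ gives
\begin{equation}\label{eq_sizes}
\sigma_i=k_BT\sqrt{\frac{3}{\hbar kR\,\delta\mu|G_i|}}.
\end{equation}
The sizes are $(290,410,410)\,\mu$m for $\xi=10$, and $(72,101,101)\,\mu$m for $\xi=2$. We have left out the magnetic potential $-\mu|\mathbf B|$, whose quadratic part lies between $-\mu\sum_iG_i^2r_i^2/(2B)$ and zero. It reduces the spring constants by at most 10\% and 2.5\% in these two cases.

In the static trap, only the vertical confinement relies on the Zeeman shift. The horizontal one results from the tilt of the field, and it weakens as $B$ increases. The spring constants follow from those of \cite{dreon2017} by replacing the weight with $F$ and subtracting the magnetic curvature:
\[
\kappa_x=\frac{(F-\mu G)\,G}{B},\quad \kappa_y=\frac{mg\,G}{2B},\quad \kappa_z=\frac{F\,\delta\mu\,G}{2k_BT}.
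\]
The volume $V=(2\pi)^{3/2}\sigma_1\sigma_2\sigma_3$ varies as the inverse square root of the product of the spring constants. Using equation (\ref{eq_alpha_kappa}) with $\hbar kR=2F$, we find
\begin{equation}\label{eq_volume}
\frac{V_{\mathrm{static}}}{V}=\sqrt{\frac{8F^2}{27\,mg\,(F-\mu G)}}\;\frac{\delta\mu\,B}{k_BT}\simeq0.84\,\frac{\delta\mu\,B}{k_BT}.
\end{equation}
At a given atom number $N$, the density and phase space density of a dilute gas increase by the same factor. Since $V$ does not depend on $B$, raising the field improves the polarization at no cost in confinement.

In a large sample, the light scattered by one atom reaches the others with a mixed polarization. For a spherical gaussian cloud of small peak optical depth $d$ at the laser frequency, this adds (see \ref{app_pure})
\begin{equation}\label{eq_rescatter}
f_0=d/40,\quad f_1=d/20 .
\end{equation}
The gain in purity over the usual trap is therefore limited to about $40/d$. Using the geometric mean of the sizes (\ref{eq_sizes}), we estimate $d\simeq0.04$ and $\epsilon\simeq3\times10^{-4}$ for $N=2\times10^7$ at $\xi=10$. For $N=10^5$ at $\xi=2$, we estimate $d\simeq0.07$ and $\epsilon\simeq3\times10^{-5}$. Both values remain below the single-atom bound (\ref{eq_bound}) at the same field. Collective radiative forces \cite{walker1990} and spin-changing collisions are not included here, and they will reduce the gains at high density.

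\section{Atom losses due to light-assisted collisions\label{sec_loss}}

Two-body losses start with the excitation of an atom pair to an attractive potential \cite{gallagher1989}. This process has been modeled for Lanthanides in \cite{dreon2017,grun2026}, and with the collective linewidth of the pair in \cite{biagioni2026}. We only need a property common to these models: for weak light, the excitation rate is linear in the intensity. The pulses are much longer than the lifetime of the excited pair, so the mean loss coefficient at given $\xi$, $B$ and $T$ satisfies
\begin{equation}\label{eq_beta}
\beta\propto R .
\end{equation}
As in \cite{dreon2017}, we neglect the optical phase difference across the pair, so that the prefactor does not depend on the beam direction. The two traps of table \ref{tab} thus have the same $\beta$. In the static six-beam trap one always has $R\geq2mg/(\hbar k)$, and gravity sets a floor on $\beta$.

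Magnetic forces can carry the weight in a blue-detuned MOT \cite{berglund2008}, but the atoms then occupy the highest Zeeman level and undergo dipolar relaxation. The stroboscopic trap allows for levitation in the lowest level. We insert a dark interval that takes a fraction $p$ of the cycle. During this interval the bias field is $B_{\mathrm L}\ve_z$, and the gradients along $(x,y,z)$ are switched to $(-G_{\mathrm L}/2,-G_{\mathrm L}/2,G_{\mathrm L})$. Its contribution to the mean potential is
\[
-p\mu|\mathbf B|\simeq-p\mu\left[B_{\mathrm L}+G_{\mathrm L}z+\frac{G_{\mathrm L}^2}{8B_{\mathrm L}}(x^2+y^2)\right].
\]
The weight is canceled for $p\mu G_{\mathrm L}=mg$. The horizontal spring constants then decrease by
\[
\kappa_{\mathrm L}=\frac{(mg)^2}{4p\mu B_{\mathrm L}},
\]
which can be made small by raising $B_{\mathrm L}$.

We can now set $R_{i+}=R_{i-}$ and divide both $R$ and $G$ by any factor $\lambda$, provided that $\kappa_{\mathrm L}\ll\kappa_i$. The impurity (\ref{eq_main}), the temperature (\ref{eq_T}) and the expansion parameters of section \ref{sec_T} are unchanged, while
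\begin{equation}\label{eq_scaling}
\beta\rightarrow\beta/\lambda,\quad \alpha\rightarrow\alpha/\lambda,\quad V\rightarrow\lambda^3V .
\end{equation}
For example, take $\xi=2$, $p=1/2$, $G_{\mathrm L}=5.8\,$G/cm and $B_{\mathrm L}=10\,$G. At the volume of the static trap, $\beta$ is reduced almost threefold. A fivefold reduction corresponds to $V\simeq1.7\,$mm$^3$. Near $\xi=10$, where $\beta=2.6(5)\times10^{-11}\,$cm$^3$/s was measured \cite{dreon2017}, the choice $\lambda=5$ would give $5\times10^{-12}\,$cm$^3$/s, with $B_{\mathrm L}=40\,$G and a much larger cloud, $V\simeq110\,$mm$^3$.

In the levitated trap, the mean radiative force at the origin vanishes by symmetry. Slow fluctuations of the intensity or frequency that are common to opposite beams no longer move the trap center. This removes the shaking to which the 15\,$\mu$K temperature floor of \cite{dreon2017} was attributed.

\section{Conclusions and perspectives}

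We showed that transverse damping imposes a minimal spin impurity on static narrow-line traps, and that a trap whose field follows the beams avoids this limit. For a dilute Dy gas, the impurity is predicted to be up to four orders of magnitude below that of five- and six-beam MOTs at the same temperature. The trap also gives a smaller cloud or, with levitation, a smaller loss coefficient.

These predictions have not been tested by experiment or simulation. The scheme does not lower the Doppler limit, so narrower lines remain the way to lower temperatures \cite{phelps2020}. The bound (\ref{eq_bound}) assumes a single laser frequency, and does not cover traps with a separate repumping laser. An implementation requires independently switched beams and gauss-level fields that turn in about 15\,$\mu$s, which favors a glass cell. The transfer from a static MOT remains to be studied.

Since the polarization no longer relies on a gravitational sag, the method also applies in microgravity. It could be useful whenever atoms must stay polarized while they are being cooled, for instance during the continuous loading of an optical dipole trap.

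\appendix

\section{Lower bound on the impurity of a static trap\label{app_bound}}

An atom in level $n$ absorbs a photon of polarization $q$ at the rate $\frac\Gamma2s_qL_{n,q}c_{n,q}$. With $M=(2J+1)(2J+2)$, the squared Clebsch--Gordan coefficients are
\begin{eqnarray*}
c_{n,-1}&=&(2J-n+1)(2J-n+2)/M,\\
c_{n,0}&=&2(n+1)(2J-n+1)/M,\\
c_{n,1}&=&(n+1)(n+2)/M .
\end{eqnarray*}
The same coefficient $c_{n,q}$ is the probability for the upper state of this transition to decay to $n$. A scattering event changes $n$ by at most two units. In the steady state, the fluxes out of and into $n=0$ are equal:
\begin{eqnarray*}
\fl\Pi_0\left[s_0L_{0,0}\,c_{0,0}c_{1,-1}+s_1L_{0,1}\,c_{0,1}(1-c_{0,1})\right]\\
=\Pi_1\left[s_{-1}L_{1,-1}\,c_{1,-1}c_{0,0}+s_0L_{1,0}\,c_{1,0}c_{0,1}\right]+\Pi_2\,s_{-1}L_{2,-1}\,c_{2,-1}c_{0,1}.
\end{eqnarray*}
Dividing by $c_{0,0}c_{1,-1}=J/(J+1)^2$, we obtain
\begin{equation}\label{eq_flux}
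\fl\Pi_0\left(s_0L_{0,0}+ws_1L_{0,1}\right)=\Pi_1\left(s_{-1}L_{1,-1}+w's_0L_{1,0}\right)+w''\,\Pi_2\,s_{-1}L_{2,-1},
\end{equation}
where
\[
w=\frac{2J+3}{(2J+1)^2},\quad w'=\frac{4}{(2J+1)^2},\quad w''=\frac{2J-1}{(2J+1)^2}.
\]
We have $w''<1$, $L_{2,-1}\leq L_{1,-1}$ and $\Pi_1+\Pi_2\leq1-\Pi_0$. Hence
\begin{equation}\label{eq_ratio}
\epsilon\geq\frac{s_0L_{0,0}+ws_1L_{0,1}}{s_{-1}L_{1,-1}+w's_0L_{1,0}}.
\end{equation}
Six circular beams of saturation parameter $s$ give $s_{-1}=s_0=s_1=2s$. Five beams give $s_{-1}=s_0=2s$ and $s_1=s$. In both cases, dropping the term in $s_1$ and using $L_{1,0}\leq L_{0,0}$ yields the first inequality of (\ref{eq_bound_six}).

For a general geometry, consider a beam at an angle $\vartheta$ from the field. Let $\mathcal E_0$ be its amplitude along the field, and $\mathcal E_{\pm1}$ its circular amplitudes. For a suitable choice of phases, the transversality condition reads
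\[
(\mathcal E_{-1}+\mathcal E_1)\sin\vartheta+\sqrt2\,\mathcal E_0\cos\vartheta=0 .
\]
The Cauchy--Schwarz inequality then gives $|\mathcal E_{-1}|^2\sin^2\vartheta\leq|\mathcal E_1|^2+2|\mathcal E_0|^2$. Summing over the beams, we get
\[
a\,s_{-1}\leq s_1+2s_0 .
\]
The numerator of (\ref{eq_ratio}) is thus at least $was_{-1}L_{0,1}+s_0(L_{0,0}-2wL_{0,1})$. Both $L_{0,1}$ and $L_{1,0}$ are at most $L_{0,0}$, and $1-2w\geq w'$ for $J\geq3/2$. It follows that $L_{0,0}-2wL_{0,1}\geq w'L_{1,0}$.

We now define $\rho=waL_{0,1}/L_{1,-1}$, which satisfies $\rho\leq1$. The numerator is at least $\rho\,s_{-1}L_{1,-1}+w's_0L_{1,0}$, hence at least $\rho$ times the denominator. This proves $\epsilon\geq\rho$, the first inequality of (\ref{eq_bound}).

Finally, for any $u\geq\delta g$ we have $\xi+\zeta\,\delta g\geq(\delta g/u)(\xi+\zeta u)$, so that
\[
\frac{1+(\xi+\zeta\,\delta g)^2}{1+(\xi+\zeta u)^2}\geq\left(\frac{\delta g}{u}\right)^2 .
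\]
The values $u=2g_{J'}$ and $u=g_{J'}$ give the remaining inequalities of (\ref{eq_bound}) and (\ref{eq_bound_six}).

\section{Spin populations in nearly pure light\label{app_pure}}

In pure $\sigma_-$ light, $n$ never increases and every level $n\geq1$ is pumped downwards. The unique steady state is then $\Pi_0=1$, and we can expand around it in $f_0\simeq s_0/s_{-1}$ and $f_1\simeq s_1/s_{-1}$. Reaching $n\geq3$ requires at least two photons of the wrong polarization, so only $\Pi_1$ and $\Pi_2$ are of first order. The balance for $n=2$ reads
\[
f_1L_{0,1}\,c_{0,1}c_{2,-1}=\Pi_2\,L_{2,-1}\,c_{2,-1}(1-c_{2,-1}).
\]
We use $1-c_{2,-1}=(4J+1)c_{0,1}$ and insert the result into equation (\ref{eq_flux}). This gives
\[
\Pi_2=\frac{f_1L_{0,1}}{(4J+1)L_{2,-1}},\quad
\Pi_1=f_0\frac{L_{0,0}}{L_{1,-1}}+\left(w-\frac{w''}{4J+1}\right)f_1\frac{L_{0,1}}{L_{1,-1}},
\]
whose sum is equation (\ref{eq_first_order}). At this order the rate equations are linear in $\Pi_1$ and $\Pi_2$, with $f_0$ and $f_1$ as source terms. Their coefficients are constant when time is counted in scattered photons. For a moving atom in pulsed light, the mean impurity is therefore obtained from the mean values of $f_0$ and $f_1$.

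We now include the rescattered light. A $\sigma_-$ dipole radiates its own projection on the plane perpendicular to the direction of emission. At an angle $\vartheta$ from the magnetic field, the $\sigma_-$, $\pi$ and $\sigma_+$ intensities are proportional to
\[
\frac{(1+\cos^2\vartheta)^2}{4},\quad\frac{\sin^2\vartheta\cos^2\vartheta}{2},\quad\frac{\sin^4\vartheta}{4}.
\]
Their angular averages are $7/15$, $1/15$ and $2/15$. The $\pi$ and $\sigma_+$ components thus carry $1/10$ and $1/5$ of the scattered intensity.

Let $\sigma_{\mathrm{sc}}=6\pi/[k^2(1+\xi^2)]$ be the scattering cross-section. In a spherical gaussian cloud of size $\sigma$, the separation of two atoms is isotropic, with $\langle|\mathbf r-\mathbf r'|^{-2}\rangle=1/(2\sigma^2)$. The mean ratio of scattered to laser intensity is $N\sigma_{\mathrm{sc}}/(8\pi\sigma^2)=d/4$, where $d=N\sigma_{\mathrm{sc}}/(2\pi\sigma^2)$. This gives equation (\ref{eq_rescatter}).

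\section{Corrections due to the time dependence\label{app_time}}

We first estimate the spin flips caused by a quarter turn of duration $\tau$. The linear Zeeman Hamiltonian generates rotations, so the stretched state remains a coherent spin state \cite{majorana1932}. If it ends at an angle $\chi$ from the field, the probability of leaving $n=0$ is $1-\cos^{4J}(\chi/2)\leq J\chi^2/2$.

Let $\varphi(t)$ be the rotation angle of $\vb$, and $\omega_{\mathrm L}=g_J\mu_BB/\hbar$. In the frame that follows $\vb$, the complex transverse component $S$ of the unit spin vector obeys $\dot S=\mathrm i\omega_{\mathrm L}S-\dot\varphi$ as long as $|S|\ll1$. For the ramp $\dot\varphi=(4\pi/3\tau)\sin^4(\pi t/\tau)$, we obtain
\[
\chi=\left|\int_0^\tau\dot\varphi\,\mathrm e^{-\mathrm i\omega_{\mathrm L}t}\,\dd t\right|
=\frac{2\,|\sin\pi\nu|}{\nu(\nu^2-1)(\nu^2-4)},\quad \nu=\frac{\omega_{\mathrm L}\tau}{2\pi}.
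\]
For $\nu\simeq26$ this gives $\chi\lesssim2\times10^{-7}$, and a flip probability of order $10^{-13}$ per turn. The repumping time from $n=1$ is $(J+1)^2L_{0,-1}/(JRL_{1,-1})$. It is about 3\,ms, or 50 turns, for $\xi=2$, and shorter for $\xi=10$. The contribution to $\epsilon$ is thus negligible.

We next test the cycle averaging on an extreme case that can be solved exactly, in which all the damping and diffusion along one axis occur in a single short pulse per cycle. We measure $r$ and $v$ from the mean periodic trajectory, and we set $\gamma=\mathrm e^{-\alpha t_{\mathrm c}}$ and $t_0=m\alpha/\kappa$. Integrating the Langevin equation over the pulse at fixed $r$ gives
\[
v\rightarrow\gamma v-(1-\gamma)\,r/t_0+\delta v,\quad \langle\delta v^2\rangle=(1-\gamma^2)\,k_BT/m ,
\]
with $T$ given by equation (\ref{eq_T}). The pulse is followed by a free flight $r\rightarrow r+vt_{\mathrm c}$. The full map has determinant $\gamma$ and trace $1+\gamma-(1-\gamma)t_{\mathrm c}/t_0$. It is stable if and only if
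\[
\Lambda\equiv\frac{t_{\mathrm c}}{2t_0}\tanh\frac{\alpha t_{\mathrm c}}{2}<1 .
\]

In the steady state the free flight must leave $\langle r^2\rangle$ unchanged. The correlation $\langle rv\rangle$ therefore equals $-t_{\mathrm c}\langle v^2\rangle/2$ just after a pulse, and the opposite value just before. Applying the pulse to $\langle rv\rangle$ and $\langle v^2\rangle$ then yields
\[
\langle r^2\rangle=\frac{t_0t_{\mathrm c}}{2}\coth\left(\frac{\alpha t_{\mathrm c}}{2}\right)\langle v^2\rangle,\quad
m\langle v^2\rangle=\frac{k_BT}{1-\Lambda}.
\]
The averaged results are recovered up to the relative corrections $\kappa t_{\mathrm c}^2/(4m)$ and $\alpha^2t_{\mathrm c}^2/12$. For the stiffest case of table \ref{tab}, we have $\sqrt{\kappa/m}\simeq200\,$s$^{-1}$ and $\alpha\simeq160\,$s$^{-1}$, and both corrections are below $2\times10^{-3}$.

The mean trajectory itself has a velocity ripple. The strongest pulse transfers $0.7\,\hbar k$ on average, which corresponds to 3\,mm/s from peak to peak. This is small compared with the thermal velocity, equal to 14\,mm/s at 4.1\,$\mu$K.

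\end{document}
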